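Claude

*Autonomous unpublished manuscript*

# Hidden Space Dimensions and Smooth Chaotic Maps

**Abstract**

A flow with invisible space dimensions moves the probability densities of the visible variables. We ask when one chaotic map of the visible space reproduces this motion exactly, for any finite number of densities at once. We prove that three conditions are equivalent: the transfer is made by a flow whose hidden variables disperse the visible ones; it is made by expanding maps of arbitrarily large expansion; Blackwell's convexity inequalities hold strictly and the targets are interior to a cone. On the torus the maps are $C^\infty$, and they are real analytic for analytic data. For two or more densities, no continuous time system on the visible space makes such a transfer. As a consequence, a sequence of smooth marginals that converges uniformly to a smooth positive density and spans an infinite dimensional space contains arbitrarily long exact orbits of expanding maps.

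## 1. Introduction

Theories with microscopic space dimensions raise a question in dynamics. Can an observer of the large dimensions explain what is seen without postulating the small ones? The paper [S] studies this question under three premises.

A. The state of the system is a probability density.

B. A differential equation in all the variables moves this density.

C. Only its marginal on the visible variables is observed.

The theorem of [S] concerns one pair of marginals with convex supports. If the support grows, no flow on the larger support takes the first marginal to the second, whereas a map glued from diffeomorphisms does.

One pair is a weak test of a dynamical law. A law should move several initial states correctly, and it should go on working when it is iterated. Both demands lead to a system
$$P_Tf_i=g_i,\qquad i=1,\dots,N,\tag{1}$$
for a single map $T$, where $P_T$ is the Frobenius–Perron operator. For an orbit, $g_i=f_{i+1}$.

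For $N=1$, Moser [M] solves (1) by a diffeomorphism when the densities are smooth and positive. For general $N$, Blackwell [B] decides when a Markov kernel can take the place of $T$. Measurable maps are known to exist for finite target spaces [DWW], under joint non-atomicity [SSWW, WZ], and in the related problem of martingale transport on the line [NWZ]. The closest work is Ercan's [E]. It uses a measure-theoretic allocation to realize a continuous output law with finitely many conditional moments, and it reproduces Gaussian kernels on polynomials of bounded degree by deterministic maps. In dynamics, [NC] reconstructs piecewise linear interval maps from densities that are assumed to come from such a map. The paper [SBJ] solves special cases of (1) with $N=2$ by analytic circle maps, and notes that its equations need not have a solution in general.

To our knowledge, no earlier general existence theorem for (1) with $N\ge2$ gives even a continuous map. We obtain smooth expanding maps, in every dimension and for every $N$, under a condition that is necessary and sufficient when the expansion is required to be arbitrarily large. No hypothesis on the growth of supports is needed. We do ask for more regularity of the data than [S] does: the densities are $C^\infty$, and the visible space is a torus, a cube or a smooth convex body.

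Section 2 fixes the framework. Section 3 contains the equivalence theorem, its consequence for orbits, and the lemmas used in the proof. Section 4 gives three examples.

## 2. Framework and Notation

The visible space $M$ is the torus $\mathbb R^n/\mathbb Z^n$, the cube $[0,1]^n$, or a compact convex body with $C^\infty$ boundary, scaled to have volume 1. Put $\Omega=[0,1]^n$ for the torus and $\Omega=M$ otherwise. Smooth means $C^\infty$ up to the boundary. A density is nonnegative and has integral 1. We write $f=(f_1,\dots,f_N)$ and $\mathbf 1=(1,\dots,1)$, and operators act componentwise.

**Kernels.** For a Markov kernel $K(x,dy)$ on $M$, let $Ku$ be the image of $u\,dx$. We call $K$ a *Doeblin kernel* if $K(x,dy)\ge\varepsilon\,dy$ for some $\varepsilon>0$. We call it *smooth and positive* if $K(x,dy)=\kappa(x,y)\,dy$ with $\kappa>0$ smooth on $M\times M$.

A function $\phi:\mathbb R^N\to\mathbb R$ is *sublinear* if it is convex and positively homogeneous. Blackwell's theorem [B] (see also [WZ]) states that, for tuples $f,g$ of densities, a kernel with $Kf=g$ exists if and only if
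$$\int\phi(g)\le\int\phi(f)\quad\text{for every sublinear }\phi .$$

Let $\Gamma$ be the closed convex cone generated by $f(M)$. Its interior consists of the $v$ such that $\langle\alpha,v\rangle>0$ whenever $\alpha\neq0$ and $\langle\alpha,f\rangle\ge0$ on $M$. If the $f_i$ are continuous and linearly independent, then $\mathbf 1=\int f$ is an interior point.

**Hidden variables.** Let $\Phi_t(x,z)$ be a flow, with $x$ in the torus or in $\mathbb R^n$, and $z\in\mathbb R^m$. Given $x\in M$, draw $z$ from a law $\rho(dz\mid x)$, which is the same for all initial densities of $x$. Assume that the visible component of $\Phi_1(x,z)$ lies in $M$. Its law is a kernel $K(x,dy)$, and an initial marginal $f$ has become $Kf$ at time 1. We call the system *dispersive* if $K$ is a Doeblin kernel.

Every kernel arises from the free flight $x'=z$, $z'=0$. Indeed, let $z=y-x$ with $y$ distributed as $K(x,\cdot)$, using the representative in $[0,1)^n$ on the torus.

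**Expanding maps.** We call $T:M\to M$ *$\lambda$-expanding* if it has finitely or countably many smooth inverse branches $\psi_j:\Omega\to M$ such that
$$\|D\psi_j\|\le1/\lambda,\qquad w_j:=|\det D\psi_j|>0,$$
and the *tiles* $\psi_j(\Omega)$ partition $M$ up to null sets. On the torus we also require $T$ to be a smooth covering map. On the cube we require it to be continuous with finitely many branches. In all cases
$$P_Tu=\sum_j w_j\cdot u\circ\psi_j .$$

**Adapted families.** For each large integer $d$ fix affine maps $\sigma_j$ whose images $\sigma_j(\Omega)$ partition $M$ up to null sets. Their linear parts $A_j$ are diagonal with entries $\pm\delta_j$, where $0<\delta_j\le1/d$ and $\sum_j\delta_j^n=1$.

- On the torus, $\sigma_j(z)=(z+j)/d$ with $j\in\{0,\dots,d-1\}^n$.
- On the cube, the $\sigma_j$ are the inverse branches of the map that applies the continuous zigzag with $d$ equal laps to each coordinate.
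- On a smooth body, they are countably many homotheties given by Vitali's covering theorem.

We write $u=O(\delta)$ if $\|u\|_{C^r}\le C_r\delta$ for every $r$, with $C_r$ independent of $d$ and $j$. A family $(T_d)$, defined for all large $d$, is *adapted* to a smooth positive kernel $\kappa$ if its branches satisfy
$$D\psi_j=O(\delta_j),\qquad \delta_j^{-n}w_j(y)=\kappa(\psi_j(y),y)+O(1/d),\tag{2}$$
together with the following gluing conditions.

- On the torus, $\psi_j(y)=\psi(y+j)$, where $\psi$ is a diffeomorphism of $\mathbb R^n$ with $\psi(y+dp)=\psi(y)+p$ for $p\in\mathbb Z^n$. The estimates (2) hold on all of $\mathbb R^n$.
- On the cube and on a smooth body, $\psi_j$ is a diffeomorphism of $M$ onto $\sigma_j(M)$.
- On the cube, $\psi_j(F)=\sigma_j(F)$ for every face $F$, and $\psi_j=\psi_{j'}$ on $F$ whenever $\sigma_j=\sigma_{j'}$ on $F$.

On the torus, $\psi^{-1}$ descends to a smooth covering of degree $d^n$. On the cube, two tiles can meet only in a set $\sigma_j(F)$ with $\sigma_j=\sigma_{j'}$ on $F$, so $T_d$ is continuous. Hence in each case $T_d$ is $(d/C)$-expanding for a constant $C$.

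Finally, $\mathbf e_a$ is the $a$-th unit vector. The set $\Sigma_a$ is empty for the torus, is the union of the faces $y_a=0$ and $y_a=1$ for the cube, and is $\partial M$ for a smooth body.

## 3. Main Result

**Theorem 1.** *Let $f_1,\dots,f_N$ be linearly independent smooth densities on $M$, and let $g_1,\dots,g_N$ be smooth densities. The following are equivalent.*

*(a) A dispersive flow with hidden variables transfers $f_i$ to $g_i$ for every $i$.*

*(b) There is a smooth positive kernel $K$ with $Kf=g$.*

*(c) For every $\lambda>1$ there is a $\lambda$-expanding map $T$ with $P_Tf_i=g_i$ for every $i$.*

*(d) $g(M)\subset\operatorname{int}\Gamma$, and $\int\phi(g)<\int\phi(f)$ for every sublinear $\phi$ that is not linear on $\Gamma$.*

*If $M$ is the torus and $f,g$ are real analytic, the maps in (c) can be chosen real analytic.*

*If these conditions hold and $N\ge2$, no injective Borel map of $M$ transfers $f_1$ to $g_1$ and $f_2$ to $g_2$. In particular, no continuous time dynamical system on $M$, autonomous or not, does so.*

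**Proof.** Free flight gives (b)⇒(a), and Lemma 4 gives (a)⇒(b). Lemma 5 and free flight give (d)⇒(a).

*(b)⇒(c).* Lemma 2 gives a family $(T_d)$ adapted to $K$, for which $g-P_{T_d}f=O(1/d)$. Each component of this error has integral zero. By Lemma 1,
$$g-P_{T_d}f=\sum_{a=1}^n\partial_aE^a_d,\qquad E^a_d=O(1/d),\qquad E_d^a=0\text{ on }\Sigma_a ,$$
where $E_d^a$ has values in $\mathbb R^N$. Apply Lemma 3 successively with $E_d^1,\dots,E_d^n$. The result is an adapted family $(\widetilde T_d)$ with $P_{\widetilde T_d}f=g$ exactly, and its expansion tends to infinity with $d$. On the torus, Lemmas 1–4 preserve analyticity.

*(c)⇒(d).* Let $\alpha\ne0$ and $\langle\alpha,f\rangle\ge0$. By linear independence, $\langle\alpha,f\rangle>0$ on some ball. For large $\lambda$ this ball contains a tile $\psi_j(\Omega)$. Then
$$\langle\alpha,g(y)\rangle\ge w_j(y)\,\langle\alpha,f(\psi_j(y))\rangle>0 .$$
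The first inequality holds almost everywhere, and hence everywhere by continuity. Thus $g(M)\subset\operatorname{int}\Gamma$.

Now let $\phi$ be sublinear. For each $y$ choose a linear $\ell_y\le\phi$ with $\ell_y(g(y))=\phi(g(y))$. For almost every $y$,
$$P_T(\phi\circ f)(y)-\phi(g(y))=\sum_jw_j(y)\,(\phi-\ell_y)\big(f(\psi_j(y))\big)\ge0 .$$
Integration gives $\int\phi(g)\le\int\phi(f)$.

Suppose that equality holds. Then for each $\lambda$ there is a linear $\ell\le\phi$ such that $\ell\circ f=\phi\circ f$ at some point of every tile. The linear functions below $\phi$ form a compact set, and the diameters of the tiles tend to zero as $\lambda\to\infty$. In the limit we obtain a linear $\ell\le\phi$ that equals $\phi$ on $f(M)$. Sublinearity then gives $\phi\le\ell$ on $\Gamma$, so $\phi$ is linear on $\Gamma$. This proves (d).

For the last assertion, $f_1-f_2$ takes both signs, so $|v_1-v_2|$ is not linear on $\Gamma$. By (d), $\|g_1-g_2\|_{L^1}<\|f_1-f_2\|_{L^1}$. An injective Borel map, however, preserves the total variation of signed measures. ∎

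Linear independence costs nothing. Any linear relation among the $f_i$ must also hold among the $g_i$, and the redundant pairs can then be discarded.

Note also that if any kernel at all sends $f$ to a smooth $g$, then $(1-\varepsilon)g+\varepsilon\mathbf 1$ satisfies (a). Expanding maps therefore reach a $C^\infty$-dense subset of the smooth targets that hidden dimensions can produce.

With $g_i=f_{i+1}$, Theorem 1 is a criterion for a finite sequence of marginals to be an orbit. The next theorem shows that, under mild hypotheses, the criterion can be met by choosing the observation times.

**Theorem 2.** *Let $g_t$ be the marginals on $M$ of a flow, and let $t_1<t_2<\cdots$. Suppose that the $g_{t_s}$ are smooth, span an infinite dimensional space, and converge uniformly to a smooth positive density $\bar g$. Then for every $N\ge2$ there are times $\tau_0<\dots<\tau_N$ among the $t_s$ with the following property. For every $\lambda>1$, some $\lambda$-expanding map $T$ satisfies*
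$$P_T\bar g=\bar g,\qquad P_T^k\,g_{\tau_0}=g_{\tau_k}\quad(k=1,\dots,N).$$
*No injective Borel map transfers $g_{\tau_k}$ to $g_{\tau_{k+1}}$ for all $k<N$.*

**Proof.** Put $u_s=g_{t_s}-\bar g$. After passing to a subsequence, $\bar g,u_1,u_2,\dots$ are linearly independent. Let $\theta=\min\bar g/(2N)$.

For a tuple $s_0<\dots<s_N$ and $0\le k<N$, let $L_k$ be the span of $\bar g$ and of the $u_{s_i}$ with $0\le i<N$, $i\ne k$. It has dimension $N$. Call $k$ *bad* if
$$\|u_{s_{k+1}}\|_\infty>\theta\,\operatorname{dist}_{L^1}(u_{s_k},L_k).$$

We claim that some tuple has no bad index. Otherwise Ramsey's theorem gives an infinite set of integers for all of whose tuples the same $k$ is bad. Fix $s_0,\dots,s_{k-1}$ as its first $k$ elements, let $s_k$ run over the next $N+1$ elements, and send $s_{k+1}<\dots<s_N$ to infinity within the set. The space $L_k$ does not depend on $s_k$, and $\|u_{s_{k+1}}\|_\infty\to0$. So $N+1$ fixed independent functions all come arbitrarily close to one subspace of dimension $N$. This is impossible, because linear independence is an open condition.

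Take a tuple with no bad index. By the Hahn–Banach theorem there are $h_k\in L^\infty$ that annihilate $L_k$ and satisfy
$$\int h_ku_{s_k}=1,\qquad \|h_k\|_\infty=1/\operatorname{dist}_{L^1}(u_{s_k},L_k).$$
Set
$$\kappa(x,y)=\bar g(y)+\sum_{k=0}^{N-1}h_k(x)\,u_{s_{k+1}}(y).$$
Then $\int\kappa(x,y)\,dy=1$ and $\kappa\ge\frac12\min\bar g$. This Doeblin kernel fixes $\bar g$ and sends $u_{s_k}$ to $u_{s_{k+1}}$. Put $\tau_k=t_{s_k}$ and apply Theorem 1 to $(\bar g,g_{\tau_0},\dots,g_{\tau_{N-1}})$ and $(\bar g,g_{\tau_1},\dots,g_{\tau_N})$. ∎

We now prove the lemmas. The first is known. It combines the methods of [M] and [DM], and part (ii) is the representation of a kernel by random maps, for which see [JKR].

**Lemma 1.** *(i) There is a linear operator $B$ from smooth functions of integral zero to smooth vector fields, continuous in the $C^\infty$ topology, such that $\operatorname{div}Bu=u$ and $(Bu)_a=0$ on $\Sigma_a$.*

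*(ii) For a smooth positive kernel $\kappa$ there is a smooth $R:M\times M\to M$ such that each $R_x=R(x,\cdot)$ is a diffeomorphism and $\det D_yR=\kappa$. On the cube, $R_x$ preserves every face. On the torus, $R$ has a lift for which $R(x,y)-y$ is periodic in both variables.*

*On the torus both constructions preserve analyticity.*

**Proof.** (i) On the torus or the cube, let $u_a$ be the average of $u$ over $y_{a+1},\dots,y_n$. Thus $u_n=u$ and $u_0=0$. Put
$$(Bu)_a=\int_0^{y_a}(u_a-u_{a-1})(y_1,\dots,y_{a-1},s)\,ds.$$
This vanishes at $y_a=0$ and $y_a=1$, and the divergence telescopes to $u$.

On a smooth body, solve $\Delta p=u$ with the Neumann condition and put $v=\nabla p$. Choose a smooth $\varrho$ with $\varrho=0$ and $|\nabla\varrho|=1$ on $\partial M$, and set
$$(Bu)_a=v_a-\sum_b\partial_b\big[\varrho\,(v_a\partial_b\varrho-v_b\partial_a\varrho)\big].$$
The subtracted field has zero divergence, by antisymmetry. On $\partial M$ it equals $v$, because $v\cdot\nabla\varrho=0$ there. Elliptic regularity gives the continuity of $B$.

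(ii) Let $\kappa_t=(1-t)\kappa(x,\cdot)+t$ and $v_t=B(\kappa(x,\cdot)-1)/\kappa_t$. Then $\partial_t\kappa_t+\operatorname{div}(\kappa_tv_t)=0$. The flow of $v_t$ preserves $M$, and also the faces when $M$ is the cube. Its time-one map $R_x$ sends $\kappa(x,y)\,dy$ to $dy$, which is the Jacobian equation. The flow depends smoothly on $(x,y)$, and analytically in the analytic case. ∎

The next lemma replaces the random input of $R_x^{-1}$ by a rapidly oscillating function of $x$ itself. Weak approximation of kernels by maps goes back to [Br]. Here we need convergence with all derivatives.

**Lemma 2.** *Every smooth positive kernel $K$ has an adapted family, which is analytic if $M$ is the torus and $\kappa$ is analytic. Every adapted family satisfies $P_{T_d}u=Ku+O(1/d)$ for each smooth $u$.*

**Proof.** Define $\psi_j(y)$ as the solution $x$ of
$$x=\sigma_j(R(x,y)).\tag{3}$$
For large $d$ the right side is a contraction in $x$, on $M$ in the convex cases and on $\mathbb R^n$ for the torus. So there is exactly one solution, and it is smooth in $y$ by the implicit function theorem. It is analytic if $R$ is.

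In the convex cases, $\psi_j$ maps $M$ onto $\sigma_j(M)$ with smooth inverse $x\mapsto R_x^{-1}(\sigma_j^{-1}x)$. The gluing conditions on the cube follow from (3), because $R_x$ preserves faces. On the torus, let $\psi(y)$ solve $x=R(x,y)/d$. Its inverse is $x\mapsto R_x^{-1}(dx)$, and the gluing conditions follow from the periodicity of $R(x,y)-y$.

Differentiating (3) gives
$$D\psi_j=(I-A_jD_xR)^{-1}A_jD_yR,\qquad w_j=\frac{\delta_j^n\,\kappa}{\det(I-A_jD_xR)},$$
with the right sides evaluated at $(\psi_j(y),y)$. Induction on the order of differentiation in the first formula gives $D\psi_j=O(\delta_j)$. The second formula then gives the rest of (2).

Now take any adapted family, and choose $x_j\in\psi_j(\Omega)$. On $\Omega$ we have $\psi_j-x_j=O(1/d)$, so
$$w_j\cdot u\circ\psi_j=\delta_j^n\big(u(x_j)\kappa(x_j,\cdot)+O(1/d)\big).$$
Taking $u=1$ and integrating shows that the $j$-th tile has volume $\delta_j^n(1+O(1/d))$. Summing over $j$, we see that up to $O(1/d)$ the function $P_{T_d}u$ is a Riemann sum for $\int u(x)\kappa(x,\cdot)\,dx$. The tiles have diameter at most $C/d$, so this sum equals $Ku+O(1/d)$. ∎

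The main step is to remove the remaining error. We shear all branches in one coordinate direction, by amounts that depend on the branch. The $N$ Jacobian equations can then be integrated, and they become a finite dimensional equation at each point.

**Lemma 3.** *Let $f_1,\dots,f_N$ be linearly independent smooth functions, and let $(T_d)$ be adapted to $\kappa$. Let $E_d:M\to\mathbb R^N$ be smooth, with $E_d=O(1/d)$ and $E_d=0$ on $\Sigma_a$. Then there is a family $(\widetilde T_d)$ adapted to $\kappa$ such that, for all large $d$,*
$$P_{\widetilde T_d}f=P_{T_d}f+\partial_aE_d .$$
*On the torus, $\widetilde T_d$ is analytic if $T_d$, $f$ and $E_d$ are.*

**Proof.** Put $h_j=f\circ\psi_j$ and $W_j=w_jh_j$. By (2), $h_j=O(1)$ and $W_j=O(\delta_j^n)$. In the convex cases, extend $W_j$ to $\mathbb R^n$ with the same bounds, using Stein's extension operator [St, Chapter VI]. For $c\in\mathbb R^N$ define
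$$\Theta(y,c)=\sum_j\int_0^{\langle c,h_j(y)\rangle}W_j(y+s\mathbf e_a)\,ds\ \in\mathbb R^N .$$
Since $\sum_j\delta_j^n=1$, the series can be differentiated term by term. Every derivative of $\Theta$ is bounded on $\{|c|\le1\}$, uniformly in $d$. On the torus, an integer translation of $y$ permutes the terms, so $\Theta$ is periodic in $y$.

We have $\Theta(y,0)=0$. By Lemma 2,
$$D_c\Theta(y,0)=\sum_jw_j\,h_jh_j^{\mathsf T}=P_{T_d}(ff^{\mathsf T})(y)=\int f(x)f(x)^{\mathsf T}\kappa(x,y)\,dx+O(1/d).$$
The $f_i$ are independent and $\min\kappa>0$. Hence, for large $d$, this symmetric matrix is at least $\gamma I$, with $\gamma>0$ independent of $y$ and $d$.

The inverse function theorem with parameters now gives a radius $\beta>0$, independent of $d$, and a smooth function $\Psi(y,v)$ on $M\times\{|v|\le\beta\}$ with
$$\Theta(y,\Psi(y,v))=v,\qquad\Psi(y,0)=0 .$$
Every derivative of $\Psi$ is bounded uniformly in $d$. For large $d$ put
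$$c(y)=\Psi(y,E_d(y))=\Big(\int_0^1D_v\Psi(y,tE_d(y))\,dt\Big)E_d(y).$$
Then $c=O(1/d)$, and $c=0$ on $\Sigma_a$. Define
$$\xi_j(y)=\langle c(y),h_j(y)\rangle,\qquad\eta_j(y)=y+\xi_j(y)\mathbf e_a,\qquad\widetilde\psi_j=\psi_j\circ\eta_j .$$
Note that $\xi_j=O(1/d)$. We check that the $\widetilde\psi_j$ are the branches of an adapted family.

In the convex cases, a line parallel to $\mathbf e_a$ that meets $M$ does so in a segment with endpoints in $\Sigma_a$. For large $d$ the map $\eta_j$ is increasing on this segment and fixes its endpoints. So $\eta_j$ is a diffeomorphism of $M$, and the tiles do not change. On the cube, $\eta_j$ preserves faces, and $\eta_j=\eta_{j'}$ on any face where $\psi_j=\psi_{j'}$. The gluing conditions therefore persist.

On the torus, let $\eta(y)=y+\langle c(y),f(\psi(y))\rangle\mathbf e_a$. This is a diffeomorphism of $\mathbb R^n$ that commutes with translations by $d\mathbb Z^n$, and $\widetilde\psi_j(y)=(\psi\circ\eta)(y+j)$. So the gluing conditions hold with $\psi\circ\eta$.

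In all cases
$$\widetilde w_j=(w_j\circ\eta_j)(1+\partial_a\xi_j),$$
and (2) persists because $\xi_j=O(1/d)$.

Finally, we have the exact identity
$$\widetilde w_j\cdot f\circ\widetilde\psi_j=(W_j\circ\eta_j)(1+\partial_a\xi_j)=W_j+\partial_a\int_0^{\xi_j(y)}W_j(y+s\mathbf e_a)\,ds .$$
Summing over $j$ gives
$$P_{\widetilde T_d}f=P_{T_d}f+\partial_a\big[\Theta(y,c(y))\big]=P_{T_d}f+\partial_aE_d .$$

On the torus the sum is finite and no extension is used. So $\Theta$, $\Psi$ and $c$ are analytic when the data are. ∎

**Lemma 4.** *Let $f,g$ be as in Theorem 1. If a Doeblin kernel sends $f$ to $g$, then so does a smooth positive kernel. On the torus it can be chosen analytic if $f$ and $g$ are analytic.*

**Proof.** Write the given kernel as $\varepsilon\,dy+(1-\varepsilon)K'(x,dy)$ with $0<\varepsilon<1$. Then $K'f=g':=(g-\varepsilon\mathbf 1)/(1-\varepsilon)$.

Let $H_t$ be the heat semigroup of $M$, with the Neumann condition if there is a boundary, and let $p_t$ be its kernel. The Markov operator $H_tK'H_s$ has a smooth kernel, which is analytic on the torus. For each $i$,
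$$\|H_tK'H_sf_i-g_i'\|_\infty\le\|p_t\|_\infty\|H_sf_i-f_i\|_{L^1}+\|H_tg_i'-g_i'\|_\infty .$$
Choose first $t$ and then $s$ small. The kernel $K_1=\varepsilon\,dy+(1-\varepsilon)H_tK'H_s$ has a smooth density $\kappa_1\ge\varepsilon$, and $\|g-K_1f\|_\infty$ is as small as we wish.

With $G=\int ff^{\mathsf T}$, put
$$\kappa(x,y)=\kappa_1(x,y)+\big\langle G^{-1}f(x),\,g(y)-K_1f(y)\big\rangle .$$
This function is positive when the error is small. It has integral 1 in $y$, and it sends $f$ to $g$. ∎

The last lemma has a counterpart for martingale couplings in [E]. We give a proof in our setting.

**Lemma 5.** *Condition (d) implies that a Doeblin kernel sends $f$ to $g$.*

**Proof.** First, for every compact $L\subset\operatorname{int}\Gamma$ there is $C_L$ such that
$$\max_L\phi\le C_L\int\phi(f)\quad\text{for all sublinear }\phi\ge0.\tag{4}$$
Indeed, the vectors $\int\chi f$ with $0\le\chi\in L^\infty$ form a dense convex subcone of $\Gamma$. So $L$ lies in the convex hull of finitely many of them. At such a vector, $\phi(\int\chi f)\le\|\chi\|_\infty\int\phi(f)$, and (4) follows by convexity.

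Let $g^\varepsilon=(g-\varepsilon\mathbf 1)/(1-\varepsilon)$. Fix a compact $L\subset\operatorname{int}\Gamma$ that contains $\mathbf 1$ and $g^\varepsilon(M)$ for all small $\varepsilon\ge0$. For these $\varepsilon$ the components of $g^\varepsilon$ are densities. It suffices to find a kernel $K'$ with $K'f=g^\varepsilon$ for one $\varepsilon>0$, since $\varepsilon\,dy+(1-\varepsilon)K'$ then sends $f$ to $g$.

Suppose there is none. By Blackwell's theorem, for each small $\varepsilon>0$ there is a sublinear $\phi_\varepsilon$ with
$$\int\phi_\varepsilon(g^\varepsilon)>\int\phi_\varepsilon(f).\tag{5}$$
Subtracting a linear function does not affect (5). We may therefore assume that $\phi_\varepsilon\ge0=\phi_\varepsilon(\mathbf 1)$, and we may rescale so that $\max_L\phi_\varepsilon=1$. Then $\int\phi_\varepsilon(f)<1$.

By (4), applied to a compact neighbourhood of $L$, the subgradients of $\phi_\varepsilon$ at points of $L$ are bounded by a constant $b$ independent of $\varepsilon$. Replace $\phi_\varepsilon$ by the maximum of the linear functions $\ell\le\phi_\varepsilon$ with $|\ell|\le b$. The new function is nonnegative, sublinear and $b$-Lipschitz. It is unchanged on $L$ and is nowhere larger, so (5) still holds.

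As $\varepsilon\to0$, a subsequence converges locally uniformly to a sublinear $\phi\ge0$ with
$$\phi(\mathbf 1)=0,\qquad\max_L\phi=1,\qquad\int\phi(g)\ge\int\phi(f).$$
By (d), $\phi$ is linear on $\Gamma$. But a linear function that is nonnegative on $\Gamma$ and vanishes at the interior point $\mathbf 1$ is zero. This contradicts $\max_L\phi=1$. ∎

## 4. Examples

**1) The rotating square.** In the first example of [S], the marginals at successive quarter turns are
$$g_0=2\cdot1_{[0,1/2]},\qquad g_1=1,\qquad g_2=2\cdot1_{[1/2,1]} .$$
The tent map takes $g_0$ to $g_1$. However, no map or kernel makes both the first step and the second. Since $g_0\le2g_1$, positivity would give $g_1\le2g_2$, which is false on $[0,1/2)$. Thus a theorem about orbits needs a condition that is invisible for a single pair.

For two smooth pairs with $f_2,g_2>0$, condition (d) is explicit. Let $I$ be the open interval between the minimum and the maximum of $f_1/f_2$. Then (d) says that $g_1/g_2$ takes its values in $I$, and that
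$$\int(g_1-sg_2)_+<\int(f_1-sf_2)_+\quad\text{for all }s\in I .$$
This holds because, on $\Gamma$, every sublinear function is a linear function plus a positive mixture of the functions $(v_1-sv_2)_+$ with $s\in I$.

**2) A particle with hidden velocity.** On the circle take $x'=z$, $z'=0$, with $z$ independent of $x$ and distributed with density $1/(\pi(1+z^2))$. The marginal $g_t$ is obtained from $g_0$ by multiplying the $m$-th Fourier coefficient by $e^{-2\pi|m|t}$. Fix a time step $h>0$. Then $g_{t+h}=Kg_t$, where $K$ is a Poisson kernel, which is positive and analytic.

By Theorem 1, for every smooth $g_0$ and every $N$ there is a smooth expanding circle map with $P_T^kg_0=g_{kh}$ for $k\le N$.

Next, the trigonometric polynomials of degree at most $p$ form a $K$-invariant space with a basis of analytic densities. So a single analytic expanding map, which preserves Lebesgue measure, satisfies
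$$P_Tg_t=g_{t+h}\quad\text{for all }t\ge0$$
and for all initial densities in that space. Here the whole infinite orbit of marginals is reproduced.

**3) The number of densities must be finite.** In Example 2 take
$$g_0=1+\sum_{m\ge1}4^{-m}\cos2\pi mx,\qquad q=e^{-2\pi h}.$$
Suppose that a Borel map $T$ transfers $g_{kh}$ to $g_{(k+1)h}$ for every $k\ge0$. For continuous $\varphi$, both sides of
$$\int(\varphi\circ T)\,g_{kh}=\int\varphi\,g_{(k+1)h}$$
are power series in $q^k$. They agree on a sequence tending to zero, so their coefficients agree:
$$\int\varphi(T(x))\cos2\pi mx\,dx=q^m\int\varphi(x)\cos2\pi mx\,dx\qquad(m\ge0).$$
Take $\varphi(x)=\cos2\pi lx$. Comparing cosine coefficients gives, for almost every $x$ and all $l\ge1$,
$$\tfrac12\big[\cos2\pi lT(x)+\cos2\pi lT(-x)\big]=q^l\cos2\pi lx .$$
The right side tends to 0 as $l\to\infty$. By Dirichlet's theorem on simultaneous approximation, the left side has upper limit 1. This is a contradiction. So every finite piece of this orbit belongs to an analytic expanding map, while the whole orbit belongs to no Borel map.

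**Summary**

On finitely many smooth densities, dispersive hidden dimensions and strongly expanding discrete time dynamics produce exactly the same transfers, and condition (d) identifies them. For two or more independent densities, continuous time dynamics of the visible space produces none of these transfers. The equivalence fails for infinitely many densities.
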